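# Two-sided expected supremum representations: an exact criterion for processes with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez and Matomäki proved that if $X$ is a linear diffusion and the generator applied to the payoff is unimodal, then the optimal stopping value is the expected supremum of a function that first decreases and then increases. We prove this for every real Hunt process with a unimodal jump kernel. For Lévy-type processes, this condition on the jumps is also necessary if the statement is to hold at all discount rates. For Lévy processes we compute the representing function, and the two stopping thresholds solve two separate scalar equations.

## 1. Introduction

Let $X$ be a Markov process on an interval, with generator $\mathcal A$. Let $T$ be an independent exponential time of rate $r>0$, and put $I_T=\inf_{t\le T}X_t$ and $M_T=\sup_{t\le T}X_t$. Consider
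$$V(x)=\sup_\tau \mathbb E_x[e^{-r\tau}g(X_\tau)].$$
A function is *quasi-convex* if all its sublevel sets are intervals. We say that $V$ has a *two-sided representation* if
$$V(x)=\mathbb E_x\Big[\sup_{t\le T}\hat f(X_t)\Big]\quad\text{for all }x,\text{ for some quasi-convex }\hat f\ge0. \tag{1}$$

### Previous results

* Alvarez and Matomäki [1, Theorems 4.6 and 4.8] obtain (1) for diffusions with natural boundaries. They assume that $g\in C^2$, that $\ell=g-\mathcal Ag/r$ is quasi-convex, and some sign and growth conditions. They express the two branches of $\hat f$ as conditional expectations of $\ell(X_T)$.
* Expected supremum representations with no control on the shape of $\hat f$ exist very generally [3, 9, 11]. For diffusions, Bank and Baumgarten [2] reduce the representing function to an infimum over one real variable.
* For Lévy processes and monotone $\ell$, the representing function is given by the Gittins index of Kaspi and Mandelbaum [13].
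* For two-sided problems with jumps, there are verification theorems by Mordecki and Salminen [17], Christensen, Salminen and Ta [5], and Mordecki and Oliú Eguren [16]. These assume that a suitable representing measure or function has been found. Egami and Koike give a solution method for spectrally one-sided processes [6] and a general algorithm [7].
* Rodosthenous and Zhang [19, Proposition A.1] use a monotone Lévy density to exclude extra components of the continuation region in a particular spectrally negative problem. This is the closest precedent I know for the hypothesis used here.

### What is new

1. Theorem 1 proves (1) for all Hunt processes with a unimodal jump kernel. Jumps may go in both directions and depend on the state. The function $\ell$ may be discontinuous, and $g$ may have a convex kink.
2. Theorem 2 proves the converse. It identifies exactly the Lévy-type processes for which the theorem of [1] holds at all discount rates.
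3. Theorem 3 gives the representing function for all Lévy processes in this class. It extends the one-variable formula of [2] to jumps, and the formula of [13] to non-monotone $\ell$.

To my knowledge, none of these statements was known for processes with jumps. Proposition 4 shows in addition that, in contrast with diffusions, there is no analogous bound on the number of components when $\ell$ has two wells.

## 2. Setting and results

### The process

Let $X$ be a conservative Hunt process with Borel transition function on an interval $E\subset\mathbb R$. Thus $X$ is strong Markov, càdlàg in $E$, and quasi-left-continuous. Stopping times may be infinite, and terms containing $e^{-r\tau}$ vanish on $\{\tau=\infty\}$. Write $\tau_B=\inf\{t\ge0:X_t\notin B\}$. Intervals may be empty or unbounded.

We assume that $X$ has a jump kernel $J(x,dv)$. This means that
$$\mathbb E_x\sum_{0<t\le\tau}e^{-rt}F(X_{t-},X_t)=\mathbb E_x\int_0^\tau e^{-rt}\int F(X_t,v)\,J(X_t,dv)\,dt \tag{2}$$
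for all stopping times $\tau$ and all measurable $F\ge0$ vanishing on the diagonal. Write $J\phi(x)=\int\phi(v)J(x,dv)$.

**Definition.** The kernel $J$ is *unimodal* if, for all $x<x'$ in $E$,
$$J(x,\cdot)\ge J(x',\cdot)\ \text{ on }(-\infty,x),\qquad J(x,\cdot)\le J(x',\cdot)\ \text{ on }(x',\infty).$$

In words, the rate of jumping into a set does not increase as one moves away from it. There is no condition on drift or volatility. Diffusions qualify because $J=0$.

For a Lévy process with Lévy measure $\Pi$ we have $J(x,B)=\Pi(B-x)$. The condition then says that $\Pi$ has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. Indeed, applied to intervals it makes both tails of $\Pi$ convex, and the converse is clear.

### The payoff

A Borel function $g$ is *admissible* if
$$g(x)=\mathbb E_x[\ell(X_T)-L_T],$$
where:

* $\ell:E\to\mathbb R$ is quasi-convex and $\mathbb E_x|\ell(X_T)|<\infty$ for all $x$;
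* either $L=0$, or $L$ is a nondecreasing continuous additive functional with $\mathbb E_xL_T<\infty$ and $\int 1_{\{X_t\ne m\}}dL_t=0$, for some minimiser $m$ of $\ell$.

Throughout, $m$ denotes a minimiser of $\ell$ when one exists, and the one carrying $L$ if $L\neq0$. Note that $\ell$ is nonincreasing to the left of $m$ and nondecreasing to its right.

By Dynkin's formula, the payoffs of [1, Theorem 4.8] are admissible with $\ell=g-\mathcal Ag/r$ and $L=0$, provided $e^{-rt}\mathbb E_xg(X_t)\to0$. This proviso loses nothing: (1) forces $e^{-rt}\mathbb E_xV(X_t)\to0$, and $V-g$ is bounded in that theorem.

The term $L$ allows a convex kink at $m$. For example, by the Itô–Tanaka formula, $g(x)=x\vee c$ is admissible for geometric Brownian motion with drift less than $r$.

For $k\in\mathbb R$ put $V_k(x)=\sup_\tau\mathbb E_x[e^{-r\tau}(g(X_\tau)-k)]$, so that $V=V_0$. As in [2, 3], define the *stopping signal*
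$$f(x)=\inf_\tau\rho_x(\tau)\in[-\infty,\infty),\qquad \rho_x(\tau)=\frac{g(x)-\mathbb E_x[e^{-r\tau}g(X_\tau)]}{\mathbb P_x(T<\tau)}.$$
Stopping times with zero denominator are always omitted. If $L=0$, then $\rho_x(\tau)=\mathbb E_x[\ell(X_T)\mid T<\tau]$.

### Results

**Theorem 1.** *Let $J$ be unimodal and $g$ admissible.*

**(a)** *The function $f$ is quasi-convex. For each $k$, the continuation region $\{V_k>g-k\}$ is the interval $\{f<k\}$, and its exit time $\tau^k$ is optimal.*

**(b)** *Almost surely $S:=\sup_{t\le T}f(X_t)=f(I_T)\vee f(M_T)$, and $V_k(x)=\mathbb E_x(S-k)^+$. In particular,*
$$V(x)=\mathbb E_x\big[f(I_T)\vee f(M_T)\vee0\big].$$

**(c)** *We have $f(x)=\inf_B\rho_x(\tau_B)$, where $B$ runs over the intervals containing $x$. If $m<x<y$, it suffices to use intervals $B\subset(-\infty,y)$. If $y<x<m$, it suffices to use intervals $B\subset(y,\infty)$.*

**(d)** *If $L=0$, then $S$ is integrable and $S=\mathbb E_x[\ell(X_T)\mid \Xi,S]$, where $\Xi=\lim_{k\uparrow S}X_{\tau^k}$.*

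Part (d) is the general form of the conditional expectation formula in [1]. Suppose that $f$ is continuous, that it is strictly monotone on each side of its minimum, and that $f(I_T)\ne f(M_T)$ almost surely. Then $\Xi$ is whichever of $I_T,M_T$ has the larger value of $f$, and (d) reads $f(\Xi)=\mathbb E_x[\ell(X_T)\mid\Xi]$.

For the converse, call $X$ *of Lévy type* if $E$ is open and every $\phi\in C_c^\infty(E)$ has an associated $\mathcal A\phi\in C_b(E)$ such that:

* $\phi(X_t)-\int_0^t\mathcal A\phi(X_s)ds$ is a martingale under every $\mathbb P_x$;
* $\mathcal A\phi=J\phi$ off the support of $\phi$.

Every Lévy process is of this type.

**Theorem 2.** *For a process of Lévy type, the following are equivalent.*

1. *$J$ is unimodal.*
2. *For every $r>0$ and every admissible $g$, the set $\{V>g\}$ is an interval.*
3. *For every $r>0$ and every admissible $g$, the value $V$ has a two-sided representation.*

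*If $J$ is not unimodal, then for every sufficiently large $r$ both conclusions fail for some payoff with $L=0$ and bounded, smooth, quasi-convex $\ell$.*

Thus the theorem of [1] holds for stable, variance gamma, normal inverse Gaussian and Kou processes, and for Ornstein–Uhlenbeck processes driven by them. In Merton's model with Gaussian jumps, it holds for all $r$ if and only if the mean jump is zero. I do not claim that unimodality is necessary at a single prescribed value of $r$.

Now let $X$ be a Lévy process started at $0$. Let $G=\sup\{t<T:X_t=\sup_{s\le t}X_s\}$, and put
$$D=M_T-X_T,\qquad D^*=M_T-\inf_{G\le t\le T}X_t .$$
These are the final and the largest drawdown after the maximum. Let $\hat D,\hat D^*$ be the same variables for $-X$.

**Theorem 3.** *Let $X$ be a Lévy process with unimodal jump kernel. Let $g$ be admissible, with $L=0$ and with $\ell$ continuous and minimal at $m$. Then $f$ is continuous, $f(m)=\ell(m)$, and*
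$$f(x)=\begin{cases}\displaystyle\inf_{b>0}\mathbb E[\ell(x+\hat D)\mid \hat D^*\le b],&x\le m,\\[2mm] \displaystyle\inf_{b>0}\mathbb E[\ell(x-D)\mid D^*\le b],&x\ge m.\end{cases} \tag{3}$$
*Suppose in addition that $X$ is spectrally negative, without monotone paths, and let $W$ be its $r$-scale function. Then*
$$f(x)=\begin{cases}\displaystyle\inf_{b>0}\frac{\int_0^b\ell(x+s)W(b-s)\,ds}{\int_0^bW(s)\,ds},&x\le m,\\[4mm] \displaystyle\inf_{b>0}\frac{\int_{[0,b]}\ell(x-s)\,\big[W(b)\,dW(s)-W'(b)W(s)\,ds\big]}{W(b)^2-W'(b)\int_0^bW(s)\,ds},&x\ge m,\end{cases} \tag{4}$$
*where $dW$ has an atom of size $W(0)$ at $0$.*

If $\ell(m)<0$, the continuation region is therefore $(z^*,y^*)$, where
$$z^*=\sup\{x<m:f(x)=0\},\qquad y^*=\inf\{x>m:f(x)=0\}.$$
Each threshold is found from one line of (3), without knowing the other.

**Proposition 4.** *Consider payoffs $g(x)=\mathbb E_x\ell(X_T)$, where $\ell$ is the minimum of two bounded continuous quasi-convex functions. If $X$ has continuous paths, then $\{V>g\}$ has at most two components. If $X$ is any Lévy process with $\Pi\ne0$, the number of components is unbounded as $\ell$ and $r$ vary.*

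## 3. Preliminaries

Fix $k$ and put $u=r(k-\ell)$. Define
$$Y_t=\int_0^te^{-rs}u(X_s)\,ds+\int_0^te^{-rs}\,dL_s,\qquad t\in[0,\infty].$$
This process is continuous and has integrable total variation. The strong Markov property gives
$$\mathbb E_x[e^{-r\tau}(g(X_\tau)-k)]=\mathbb E_x[Y_\tau-Y_\infty]=g(x)-k+\mathbb E_xY_\tau. \tag{5}$$
Hence $\mathbb E_xY_\tau=\mathbb P_x(T<\tau)(k-\rho_x(\tau))$. With $U_k(x)=\sup_\tau\mathbb E_xY_\tau$, we get
$$V_k=g-k+U_k,\qquad \{U_k>0\}=\{f<k\}. \tag{6}$$

We also need the problem confined to an open interval $O\subset\mathbb R$:
$$w(x)=\sup_{\tau\le\tau_O}\mathbb E_xY_\tau .$$
The function $w$ is finite, nonnegative and zero off $O$. For $O=\mathbb R$ it equals $U_k$.

We use the following standard facts [8, Chapter II; 10; 18, Theorem 2.2]. The function $w$ is nearly Borel. The process $Y_t+e^{-rt}w(X_t)$, stopped at $\tau_O$, is the Snell envelope of $Y_{t\wedge\tau_O}$. Since this reward is continuous on $[0,\infty]$ and dominated by an integrable variable, its first contact time with the envelope is optimal. Consequently:

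**(S1)** For every stopping time $\sigma\le\tau_O$,
$$w(x)\ge\mathbb E_x[Y_\sigma+e^{-r\sigma}w(X_\sigma)].$$

**(S2)** For every stopping time $\sigma$,
$$w(x)\le\sup_{\tau\le\tau_O}\mathbb E_x\big[Y_{\tau\wedge\sigma}+e^{-r\sigma}w(X_\sigma)1_{\{\sigma\le\tau\}}\big].$$

**(S3)** The exit time from $\{w>0\}$ is optimal for $w$.

Nothing in this section so far uses quasi-convexity of $\ell$ or unimodality of $J$.

**Lemma 5.** *Fix $c\in\mathbb R$. Almost surely on $\{M_T=c\}\cup\{I_T=c\}$, we have $X_t=c$ for some $t\le T$.*

*Proof.* The stopping times $\zeta_n=\inf\{t:X_t>c-1/n\}$ increase to some $\zeta$. On $\{M_T=c\}$ we have $\zeta\le T$ and $X_{\zeta_n}\in[c-1/n,c]$. Quasi-left-continuity gives $X_\zeta=c$. The infimum is treated symmetrically. ∎

## 4. The continuation region is an interval

In this section $J$ is unimodal and $g$ is admissible. Fix $k$, $O$ and $w$ as above. For $v\in E$ with $v>c$, put
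$$q_c(v)=u(v)+\int_{(-\infty,c)}w(z)\,J(v,dz)\in(-\infty,\infty].$$
This is the running gain at $v$ plus the rate at which value is gained by jumping below $c$.

Let $\sigma_c=\inf\{t\geq0:X_t\le c\}$. Apply (2) up to time $\tau\wedge\sigma_c$, with $F(a,z)=1_{\{a\ge c>z\}}w(z)$. Only a jump at time $\sigma_c$ can contribute to the sum. So for $x>c$ and every stopping time $\tau$,
$$\mathbb E_x\Big[Y_{\tau\wedge\sigma_c}+e^{-r\sigma_c}w(X_{\sigma_c})1_{\{\sigma_c\le\tau,\;X_{\sigma_c}<c\}}\Big]=\mathbb E_x\int_0^{\tau\wedge\sigma_c}e^{-rt}\big(q_c(X_t)\,dt+dL_t\big). \tag{7}$$

**Lemma 6.** *Let $c\in E\cap O$.*

**(A)** *Assume $L=0$ or $c\ge m$. If $w(c)=0$ and $w(x)>0$ for some $x>c$, then $q_c(v)>0$ for some $v\in E\cap O$ with $v>c$.*

**(B)** *Let $v\in E\cap O$ satisfy $v>c$ and $q_c(v)>0$. If $\ell\le\ell(v)$ on $E\cap(c-\eta,v)$ for some $\eta>0$, then $w(c)>0$.*

*Proof.* (A) Suppose $q_c\le0$ on $E\cap O\cap(c,\infty)$. Under $\mathbb P_x$, the functional $L$ does not increase before $\sigma_c$. So the right side of (7) is nonpositive for every $\tau\le\tau_O$. Since $w(c)=0$, the condition $X_{\sigma_c}<c$ can be dropped on the left. Then (S2) gives $w(x)\le0$, a contradiction.

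(B) By monotone convergence there is $c'\in O\cap(c-\eta,c)$ with $q_{c'}(v)>0$. For $v'\in E\cap(c',v)$ we have $u(v')\ge u(v)$. Unimodality gives $J(v',\cdot)\ge J(v,\cdot)$ on $(-\infty,c')$. Hence $q_{c'}(v')\ge q_{c'}(v)$.

Let $\tau=\tau_{(c',v)}$. Under $\mathbb P_c$ we have $0<\tau\le\tau_O\wedge\sigma_{c'}$. By (S1), and by (7) with $c'$ in place of $c$,
$$w(c)\ge\mathbb E_c[Y_\tau+e^{-r\tau}w(X_\tau)]\ge q_{c'}(v)\,\mathbb E_c\int_0^\tau e^{-rt}dt>0.\qquad∎$$

Our hypotheses are invariant under reflection. So Lemma 6 has a mirror image for $v<c$, in which $q_c$ is replaced by $\tilde q_c(v)=u(v)+\int_{(c,\infty)}w(z)J(v,dz)$.

**Proposition 7.** *The set $\{w>0\}$ is an interval.*

*Proof.* Suppose $x_1<c<x_2$, with $w(x_1)>0$, $w(x_2)>0$ and $w(c)=0$. Then $c\in E\cap O$.

First assume $L=0$ or $c=m$. Lemma 6(A) and its mirror image give $v_1<c<v_2$ in $E\cap O$ with $\tilde q_c(v_1)>0$ and $q_c(v_2)>0$. By symmetry we may assume $\ell(v_1)\le\ell(v_2)$. Quasi-convexity gives $\ell\le\ell(v_2)$ on $[v_1,v_2]$. Lemma 6(B) now gives $w(c)>0$, a contradiction.

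Otherwise $L\ne0$ and, by symmetry, $c>m$. Lemma 6(A) gives $v>c$ in $E\cap O$ with $q_c(v)>0$. Since $\ell$ is nondecreasing on $[m,v]$, Lemma 6(B) gives the same contradiction. ∎

The next result says that, to the right of $m$, the decision to continue is unchanged if one is forced to stop just above the current position.

**Proposition 8.** *Let $m<x<y$ with $x\in E$, and let $O=(-\infty,y)$. If $w(x)=0$, then $U_k(x)=0$.*

*Proof.* If $y\notin E$, then $E\subset O$ and there is nothing to prove. So let $y\in E$.

Lemma 6(B) shows that $q_x\le0$ on $(x,y)$. Both terms of $q_x$ are nonincreasing on $E\cap(x,\infty)$. Hence $q_x\le0$ on all of $E\cap(x,\infty)$.

Put $d=U_k-w\ge0$. Apply (S2) to $U_k$ with $\sigma=\tau_O$. Since $w=0$ off $O$, this gives
$$d(v)\le\mathbb E_v[e^{-r\tau_O}d(X_{\tau_O})],\qquad v\in E.$$
Next apply (S2) to $U_k$ with $\sigma=\sigma_x$, and write $U_k=w+d$ inside the expectation. The terms involving $Y$ and $w$ have nonpositive total expectation. This follows from (7), because $w(x)=0$, $q_x\le0$ and $x>m$. Therefore
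$$d(v)\le U_k(v)\le\mathbb E_v[e^{-r\sigma_x}d(X_{\sigma_x})],\qquad v>x.$$

Let $\eta_1\le\eta_2\le\cdots$ be the successive times at which $X$ alternately enters $[y,\infty)$ and $(-\infty,x]$. They tend to infinity because the paths are càdlàg. Iterating the two inequalities with the strong Markov property gives
$$d(x)\le\mathbb E_x[e^{-r\eta_n}U_k(X_{\eta_n})]\le\mathbb E_x\int_{\eta_n}^\infty|dY_t|\longrightarrow0 .$$
Thus $U_k(x)=w(x)=0$. ∎

## 5. Proof of Theorem 1

**(a)** Combine (6), (S3) and Proposition 7 with $O=\mathbb R$.

**(b)** Quasi-convexity gives $S\le f(I_T)\vee f(M_T)$. Every discontinuity of $f$ is an endpoint of one of the intervals $\{f<k\}$ with $k$ rational, so there are only countably many. If $f$ is continuous at $M_T$, then $f(M_T)\le S$. If it is not, Lemma 5 shows that the value $M_T$ is almost surely attained, and again $f(M_T)\le S$. The same applies to $I_T$.

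The rest is the envelope argument familiar from Gittins index theory [20, 3]. The function $k\mapsto V_k(x)$ is convex, being a supremum of affine functions. Since $\tau^k$ is optimal, $-\mathbb P_x(\tau^k\le T)$ is a subgradient at $k$. Also $\mathbb P_x(\tau^k=T)=0$, and
$$\{S>k\}\subset\{\tau^k\le T\},\qquad\{\tau^k<T\}\subset\{S\ge k\}. \tag{8}$$
So $\partial_kV_k(x)=-\mathbb P_x(S>k)$ for almost every $k$. By (5),
$$0\le V_k(x)\le\mathbb E_x(\ell(X_T)-k)^+\to0\qquad(k\to\infty).$$
Hence $V_k(x)=\int_k^\infty\mathbb P_x(S>j)\,dj=\mathbb E_x(S-k)^+$.

**(c)** Let $k>f(x)$, so that $U_k(x)>0$. Take $O=\mathbb R$ for the first assertion and $O=(-\infty,y)$ for the second. In both cases $w(x)>0$, by Proposition 8 in the second case.

By Proposition 7, $B=\{w>0\}$ is an interval, and $x\in B\subset O$. By (S3), $\mathbb E_xY_{\tau_B}>0$, which means $\rho_x(\tau_B)<k$. Let $k\downarrow f(x)$. The last assertion follows by reflection.

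**(d)** By (b) and (6), $U_k(v)=\mathbb E_v[S\vee k]-g(v)$. Also $0\le U_k(v)\le\mathbb E_v(k-\ell(X_T))^+\to0$ as $k\to-\infty$. Hence $S$ is integrable, $\mathbb E_vS=g(v)$, and $U_k(v)=\mathbb E_v(k-S)^+$.

On the other hand, $U_k(v)=\mathbb E_v[k-\ell(X_T);\,T<\tau^k]$. Comparing the two expressions and using (8), we get
$$\mathbb E_v[\ell(X_T)-S;\ S\le k]=0 \tag{9}$$
whenever $k$ is not an atom of $S$. By right-continuity in $k$, (9) holds for all $k$ and $v$.

The event $\{S>k\}$ occurs exactly when $\tau^k\le T$ and the supremum of $f(X_t)$ over $[\tau^k,T]$ exceeds $k$. In that case this supremum equals $S$. Use the strong Markov property at $\tau^k$, the lack of memory of $T$, and (9). For $k<k'$ and bounded continuous $\phi$, this gives
$$\mathbb E_x\big[\phi(X_{\tau^k},k)\,(\ell(X_T)-S);\ k<S\le k'\big]=0 .$$
Sum over $k\in2^{-n}\mathbb Z$ with $k'=k+2^{-n}$, and let $n\to\infty$. The limit $\Xi$ exists because $\tau^k$ is nondecreasing in $k$, is at most $T$ for $k<S$, and $X$ is càdlàg. Dominated convergence gives $\mathbb E_x[\phi(\Xi,S)(\ell(X_T)-S)]=0$, which proves (d). ∎

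## 6. Necessity

The jump kernel can be recovered from stopping signals at large discount rates.

**Lemma 9.** *Let $X$ be of Lévy type, $\psi\in C_b(E)$ and $0\le\phi\in C_c^\infty(E)$. Let $f_r$ be the signal for the rate $r$, with $L=0$ and $\ell=\psi-r\phi$. As $r\to\infty$,*
$$f_r(x)\to\begin{cases}\psi(x)-\mathcal A\phi(x),&\phi(x)=0,\\-\infty,&\phi(x)>0.\end{cases}$$

*Proof.* Put $p=\psi-\mathcal A\phi\in C_b(E)$. Dynkin's formula gives
$$f_r(x)\le\rho_x(\infty)=\mathbb E_xp(X_T)-r\phi(x),$$
and $\mathbb E_xp(X_T)\to p(x)$ as $r\to\infty$. It remains to prove the lower bound when $\phi(x)=0$.

Let $\chi\ge0$ be a constant plus a function in $C_c^\infty(E)$, with $\chi(x)=0$. We set $\mathcal A1=0$. Dynkin's formula reads
$$\mathbb E_x[\chi(X_T);T<\tau]=-\mathbb E_x[e^{-r\tau}\chi(X_\tau)]+r^{-1}\mathbb E_x[\mathcal A\chi(X_T);T<\tau].$$
Therefore
$$r\,\mathbb E_x[\chi(X_T)\mid T<\tau]\le\mathbb E_x[\mathcal A\chi(X_T)\mid T<\tau]. \tag{10}$$
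Taking $\chi=\phi$ gives $\rho_x(\tau)\ge\mathbb E_x[p(X_T)\mid T<\tau]$.

Given $\delta>0$, choose another such $\chi$, equal to $1$ outside a neighbourhood of $x$ on which $p>p(x)-\delta$. Then $p\ge p(x)-\delta-2\|p\|_\infty\chi$ everywhere. By (10), for every $\tau$,
$$\rho_x(\tau)\ge p(x)-\delta-2\|p\|_\infty\|\mathcal A\chi\|_\infty/r .$$
Take the infimum over $\tau$, let $r\to\infty$, and then let $\delta\downarrow0$. ∎

**Proof of Theorem 2.** By Theorem 1, statement 1 implies statements 2 and 3, with $\hat f=f^+$.

Suppose $J$ is not unimodal. By symmetry, assume there are $x<x'$ such that $J(x,\cdot)\ge J(x',\cdot)$ fails on $E\cap(-\infty,x)$. Both measures are Radon on that set. By outer regularity, $J(x,H)<J(x',H)$ for some open subset $H$ of it, and hence for some open interval $H$.

Approximate $1_H$ from below. This gives $0\le\phi\in C_c^\infty(H)$, with $-\phi$ quasi-convex, and a constant $c$ such that
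$$J\phi(x)<c<J\phi(x').$$
Let $\ell=c-r\phi$, which is bounded, smooth and quasi-convex. Pick $x_0$ with $\phi(x_0)>0$, so that $x_0<x<x'$. By Lemma 9, for all large $r$,
$$f_r(x_0)<0,\qquad f_r(x)>0,\qquad f_r(x')<0 .$$
By (6), $\{V>g\}$ is not an interval.

Suppose that (1) nevertheless holds for such an $r$. For every stopping time $\tau$,
$$\mathbb E_v[e^{-r\tau}V(X_\tau)]=\mathbb E_v\Big[\sup_{\tau\le t\le T}\hat f(X_t);\ \tau\le T\Big]\le V(v)-\hat f(v)\,\mathbb P_v(T<\tau). \tag{11}$$
Take $v\in\{x_0,x'\}$, and let $\tau=\tau^0$ be the optimal time from (S3). The left side of (11) is at least $V(v)$, because $V\ge g$. Also $\mathbb P_v(T<\tau^0)>0$, because $V(v)>g(v)$. So $\hat f(x_0)=\hat f(x')=0$, and quasi-convexity gives $\hat f=0$ on $[x_0,x']$.

Let $\sigma=\tau_{(x_0,x')}$ and $\tau=\sigma+\tau^0\circ\theta_\sigma$, where $\theta$ is the shift. Then $\tau>0$ under $\mathbb P_x$. Since $\hat f(X_t)=0$ before $\sigma$, the equality in (11) gives
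$$g(x)\le V(x)=\mathbb E_x[e^{-r\sigma}V(X_\sigma)]=\mathbb E_x[e^{-r\tau}g(X_\tau)].$$
Thus $\rho_x(\tau)\le0$, which contradicts $f_r(x)>0$. ∎

**Proof of Proposition 4.** Suppose the paths are continuous, and put $C=\{V>g\}$. Running until the exit from a small neighbourhood shows that $\{\ell<0\}\subset C$. Before $\tau^0$, the path stays in one component of $C$. Since its expected gain is positive, every component meets $\{\ell<0\}$. That set is a union of two intervals, so $C$ has at most two components.

Now let $X$ be a Lévy process with, say, $\Pi((-\infty,0))>0$. Choose $0\le\phi\in C_c^\infty((-\infty,0))$ with $-\phi$ quasi-convex and $J\phi(0)>0$. On $[0,\infty)$, the function $J\phi$ is continuous and tends to $0$. So for any $N$ there are $0<x_1<\dots<x_{2N}$ with $J\phi(x_i)$ strictly decreasing in $i$.

For small $\delta>0$ there is a bounded, continuous, nonincreasing $\psi$, constant on $(-\infty,x_1]$, with $\psi(x_i)=J\phi(x_i)+(-1)^i\delta$. Then
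$$\ell=\psi-r\phi=\min\{\psi(x_1)-r\phi,\ \psi\}$$
has the required form. By Lemma 9, $f_r(x_i)\to(-1)^i\delta$. So $\{f_r<0\}$ has at least $N$ components for large $r$. ∎

## 7. Proof of Theorem 3

We use the splitting of a Lévy process at its maximum ([12]; [4, Lemma VI.6]): the process $(M_T-X_{G+t})_{0\le t\le T-G}$ is independent of the pair $((X_t)_{t<G},M_T)$.

Put $I'=\inf(\{0\}\cup\{X_t:t<G\})$. Then $(D,D^*)$ is independent of $(I',M_T)$, and
$$I_T=I'\wedge(M_T-D^*),\qquad 0\le D\le D^*\le M_T-I_T.$$
In particular, $\mathbb P(D^*\le b)>0$ for all $b>0$, by right-continuity of the paths.

Adding a constant to $\ell$ adds the same constant to $f$, so we may assume $\ell\ge0$. Put
$$h_b(x)=\mathbb E[\ell(x-D)\mid D^*\le b],\qquad h=\inf_{b>0}h_b .$$

**Step 1: $h$ is continuous.** Choose $K$ with $\mathbb P(M_T\le K)>0$. For every $v$ we have $\mathbb E\,\ell(v+M_T-D)<\infty$. By independence and Fubini's theorem, every interval $[v,v+K]$ contains a point $v'$ with $\mathbb E\,\ell(v'-D)<\infty$.

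For $v'\le v\le v''$, quasi-convexity gives $\ell(v-D)\le\ell(v'-D)+\ell(v''-D)$. By dominated convergence, $v\mapsto\ell(v-D)$ is therefore continuous in $L^1$. For $b\ge1$,
$$|h_b(v)-h_b(x)|\le\frac{\mathbb E|\ell(v-D)-\ell(x-D)|}{\mathbb P(D^*\le1)}.$$
For $b\le1$, the same difference is at most $\sup_{0\le s\le1}|\ell(v-s)-\ell(x-s)|$. So the family $(h_b)$ is equicontinuous at every point, and $h$ is continuous.

**Step 2: a mixture formula.** Let $B$ be an interval containing $x$. By Lemma 5, the event $\{T<\tau_B\}$ for the process $x+X$ agrees almost surely with
$$\{x+I'\in B,\ x+M_T\in B\}\cap\{x+M_T-D^*\in B\}.$$
Condition on $(I',M_T)$ and write $v=x+M_T$. It follows that $\rho_x(\tau_B)$ is an average, with respect to some probability measure in $v$, of the numbers
$$\mathbb E[\ell(v-D)\mid v-D^*\in B],\qquad v\in B,\ v\ge x. \tag{12}$$
Only conditioning events of positive probability receive weight.

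Each such event has the form $\{D^*\le b\}$ or $\{D^*<b\}$, where $b=v-\inf B\in[0,\infty]$. It is therefore a monotone limit of events $\{D^*\le b_n\}$ with $0<b_n<\infty$. So the number (12) is at least $h(v)$.

**Step 3: proof of (3).** Let $m<x<y$. Theorem 1(c) and Step 2 give $f(x)\ge\inf_{[x,y)}h$. Letting $y\downarrow x$ and using Step 1 gives $f(x)\ge h(x)$.

Conversely, take any $x$ and $B=[x-b,x+\varepsilon]$. Then (12) equals $h_{b+v-x}(v)$, with $v\in[x,x+\varepsilon]$. Bounded convergence gives
$$\lim_{\varepsilon\downarrow0}\rho_x(\tau_{[x-b,x+\varepsilon]})=h_b(x). \tag{13}$$
Hence $f\le h$ everywhere. At $m$,
$$\ell(m)\le f(m)\le h(m)\le\lim_{b\downarrow0}h_b(m)=\ell(m).$$
So $f=h$ on $[m,\infty)$. Reflection gives the other line of (3). Continuity of $f$ follows from Step 1.

**Step 4: proof of (4).** The scale function $W$ vanishes on $(-\infty,0)$. It is continuous and increasing on $[0,\infty)$, and positive on $(0,\infty)$. Since $\Pi$ has no atoms, $W\in C^1(0,\infty)$ [14, Section 2]. For $z\le x\le y$, the resolvent formula [15, Theorem 8.7] states that
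$$\mathbb P_x(X_T\in dv,\ T<\tau_{[z,y]})=r\left[\frac{W(x-z)W(y-v)}{W(y-z)}-W(x-v)\right]dv\quad\text{on }[z,y].$$

First take $z=x-b$, $y=x+\varepsilon$ and $v=x-s$. Up to a positive constant, the density in $s\in(-\varepsilon,b)$ is
$$W(b)\,\frac{W(s+\varepsilon)-W(s)}{\varepsilon}-\frac{W(b+\varepsilon)-W(b)}{\varepsilon}\,W(s).$$
As $\varepsilon\downarrow0$, these nonnegative measures converge weakly to $W(b)\,dW(s)-W'(b)W(s)\,ds$ on $[0,b]$.

The limit is not zero. Otherwise $W(0)=0$ and $W'$ would be a constant multiple of $W$ on $(0,b)$, which would force $W=0$ there. Normalising and using (13) identifies $h_b(x)$ with the second ratio in (4).

Now take $z=x-\varepsilon$, $y=x+b$ and $v=x+s$. Up to a positive constant, the density is
$$\frac{W(b-s)}{W(b+\varepsilon)}-\frac{W(-s)}{W(\varepsilon)},\qquad -\varepsilon<s<b.$$
The second term is bounded by $1$ and vanishes for $s>0$. So the limit is $W(b-s)/W(b)$ on $(0,b)$. The mirror image of (13) gives the first ratio in (4). ∎
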